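# A short proof of Friedrich's theorem on Spin(9)-connections with skew torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich determined which Spin(9)-structures on 16-manifolds admit a connection with totally skew-symmetric torsion. We derive his theorem, including uniqueness and the torsion formula, from one anticommutator identity and the count $\binom{16}{3}=128+432$. The same identity gives a closed formula for the torsion form.

## 1. The theorem

Let $S=\mathbb R^{16}$, and let $I_1,\dots,I_9$ be symmetric endomorphisms of $S$ with
$$I_\alpha I_\beta+I_\beta I_\alpha=2\delta_{\alpha\beta}\,\mathrm{Id}.$$
The group $G=\mathrm{Spin}(9)\subset \mathrm{SO}(S)$ preserves their span $\mathbb R^9$ under conjugation. There is an orthogonal splitting $\mathfrak{so}(S)=\mathfrak g\oplus\mathfrak m$, where
$$\mathfrak g=\mathfrak{spin}(9)=\operatorname{span}\{I_\alpha I_\beta\}_{\alpha<\beta},\qquad
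\mathfrak m=\operatorname{span}\{I_\alpha I_\beta I_\gamma\}_{\alpha<\beta<\gamma}\cong\Lambda^3\mathbb R^9 .$$
Indeed, a product of between one and eight distinct generators anticommutes with some generator, so it is traceless. The $36+84=120$ displayed products therefore form an orthogonal basis of $\mathfrak{so}(S)$.

Let $(M^{16},g)$ carry a $G$-structure. Its Levi-Civita connection splits as
$$\nabla^g=\nabla^*+\Gamma,$$
where $\nabla^*$ is a $G$-connection and the *intrinsic torsion* $\Gamma$ is an $\mathfrak m$-valued 1-form. We identify $S$ with $S^*$, and use the same notation for $G$-modules and their associated bundles.

The types of Spin(9)-structures [F1] are defined by the components of $\Gamma$ in the irreducible decomposition
$$S\otimes\mathfrak m=\mathcal P_0\oplus\mathcal P_1\oplus\mathcal P_2\oplus\mathcal P_3,
\qquad \dim\mathcal P_k=16,\ 128,\ 432,\ 768, \tag{1}$$
where $\mathcal P_0\cong\mathbb R^{16}$. This decomposition is needed to state the theorem. For completeness, its standard derivation is given in the appendix.

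We identify a trilinear form $t$ on $S$ with the endomorphism-valued 1-form $x\mapsto t_x$ given by $\langle t_xy,z\rangle=t(x,y,z)$. Define the $G$-equivariant map
$$\Theta:\Lambda^3S\to S\otimes\mathfrak m,\qquad (\Theta t)_x=\operatorname{pr}_{\mathfrak m}(t_x).$$
The 2-forms $\sigma_{\alpha\beta\gamma}$ corresponding to the products $I_\alpha I_\beta I_\gamma$ have squared norm $8$, so
$$\Theta t=\tfrac18\sum_{\alpha<\beta<\gamma}(\sigma_{\alpha\beta\gamma}\lrcorner\, t)\otimes I_\alpha I_\beta I_\gamma .$$
This is exactly the map by which [F2, §2] regards 3-forms as elements of $S\otimes\mathfrak m$.

**Theorem** (Friedrich [F2, Theorem 3.1]). *A Spin(9)-structure is preserved by a connection with totally skew-symmetric torsion if and only if the $(\mathbb R^{16}\oplus\mathcal P_3)$-part of $\Gamma$ vanishes. In that case $\Gamma=\Theta t$ for a unique 3-form $t$, the connection is unique, and its torsion is $T=-2t$. That is, $T=-2\Gamma$ under the identification $\Theta$.*

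## 2. Previous proofs and what is new

The substance of the theorem is that $\Theta$ is injective with image $\mathcal P_1\oplus\mathcal P_2$.

Friedrich's proof [F2, §3] starts from a criterion of Friedrich and Ivanov [FI]. It decomposes $S\otimes\mathfrak g$ and the 2176-dimensional module $S\otimes\mathrm{Sym}^2S$. It then excludes $\mathcal P_0$ by computing two quadratic forms in coordinates, and treats 3-forms by a separate identity.

The shortest earlier route I know is in [F2, §5]. There Friedrich shows that, for any structure group, a connection with skew torsion exists exactly when $\Gamma\in\operatorname{im}\Theta$. Step 3 below reproves this observation. Both of his routes take as input that $\Lambda^3S\cong\mathcal P_1\oplus\mathcal P_2$ and that $\Theta$ is an embedding. These facts are stated without proof in [F2, §2].

Injectivity of $\Theta$ has since been studied in its own right.

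- Agricola and Friedrich [AF] showed that $\mathfrak{spin}(9)\subset\mathfrak{so}(16)$ is not generated by the contractions of a 3-form, using explicit equations for this subalgebra.
- Nagy [N, Theorem 1.1] proved injectivity for all proper irreducible subalgebras of $\mathfrak{so}(n)$ other than adjoint representations, using the classification of Berger algebras.
- Agricola, Friedrich and Höll [AFH, Theorem 2.1] deduced this general statement from the skew-torsion holonomy theorem of Olmos and Reggiani [OR].
- For the groups $\mathrm U(n)$ and $\mathrm{Sp}(n)\mathrm{Sp}(1)$, Moroianu and Schwahn [MS, §6] give direct arguments.

**What is new** is the proof in §3. Injectivity is reduced to the equation $50t=10t$, and the image is then forced by its dimension. The proof uses only the Clifford relations and (1). It needs no further tensor product decomposition, no explicit matrices and no holonomy theorem. The decomposition of $\Lambda^3S$ comes out as a consequence.

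The identity (2) below is known: it appears in Wenzl's work on tensor powers of spinors [W, proof of Lemma 1.3]. To my knowledge, its use for this problem and the formula in §4 are new.

## 3. Proof of the theorem

**Step 1: $\Theta$ is injective.** Define three operators on trilinear forms:
$$\begin{aligned}
(At)(x,y,z)&=\textstyle\sum_\alpha t(x,I_\alpha y,I_\alpha z),\\
(Bt)(x,y,z)&=\textstyle\sum_\alpha t(I_\alpha x,y,I_\alpha z),\\
(Ct)(x,y,z)&=\textstyle\sum_\alpha t(I_\alpha x,I_\alpha y,z).
\end{aligned}$$
We have
$$((BC+CB)t)(x,y,z)=\sum_{\alpha,\beta}t\big((I_\beta I_\alpha+I_\alpha I_\beta)x,\ I_\beta y,\ I_\alpha z\big),$$
so the Clifford relations give
$$BC+CB=2A. \tag{2}$$

Let $t$ be a 3-form with $\Theta t=0$, so that $t_x\in\mathfrak g$ for all $x$. Each product $I_\beta I_\gamma$ with $\beta\ne\gamma$ commutes with seven generators and anticommutes with two. Hence
$$(At)_x=\sum_\alpha I_\alpha t_xI_\alpha=(7-2)\,t_x,$$
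that is, $At=5t$. Since $t$ is invariant under cyclic permutations of its arguments, also $Bt=Ct=5t$. Applying (2) to $t$ gives $50t=10t$, so $t=0$.

**Step 2: $\operatorname{im}\Theta=\mathcal P_1\oplus\mathcal P_2$.** By Step 1, the image is a submodule of dimension $\binom{16}3=560$. The summands in (1) are irreducible and pairwise non-isomorphic, so the image is the sum of some of them. The only subset of $\{16,128,432,768\}$ with sum $560$ is $\{128,432\}$.

**Step 3: connections.** A metric connection is determined by its torsion. The one whose torsion is the 3-form $T$ is
$$\nabla_X=\nabla^g_X+\tfrac12T_X=\nabla^*_X+\big(\Gamma_X+\tfrac12T_X\big).$$
It is a $G$-connection exactly when $\Gamma_X+\frac12T_X\in\mathfrak g$ for all $X$, that is, when
$$\Theta T=-2\Gamma .$$
By Steps 1 and 2, $\Theta$ is a smooth bundle isomorphism from $\Lambda^3T^*M$ onto $\mathcal P_1\oplus\mathcal P_2$. The equation is therefore solvable if and only if the $(\mathcal P_0\oplus\mathcal P_3)$-part of $\Gamma$ vanishes. Its unique solution is then $T=-2\Theta^{-1}\Gamma$. ∎

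## 4. A complement: the torsion in closed form

This section is not needed for the theorem. To compute $T$ from the tensor $\Gamma(X,Y,Z)=g(\Gamma_XY,Z)$, one must invert $\Theta$. Identity (2) does this too. Put $K=A+B+C$, and let
$$(\mathfrak S\Gamma)(X,Y,Z)=\Gamma(X,Y,Z)+\Gamma(Y,Z,X)+\Gamma(Z,X,Y).$$

**Proposition.** *If $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_k\in\mathcal P_k$, then*
$$T=-\tfrac{2}{15}(K+11)\,\mathfrak S\Gamma=-\tfrac83\,\mathfrak S\Gamma_1-\tfrac45\,\mathfrak S\Gamma_2 .$$

*Proof.* A product of three distinct generators commutes with three generators and anticommutes with six. So $A=-3$ on $S\otimes\mathfrak m$, while $A=5$ on $S\otimes\mathfrak g$. For every 3-form $t$ it follows that
$$\Theta t=\tfrac18(5-A)t,\qquad A^2t=(2A+15)t. \tag{3}$$

Conjugation by permutations of the three arguments permutes $A,B,C$. Thus $K$ preserves $\Lambda^3S$, and both (2) and the second equation of (3) remain true after permuting $A,B,C$. On $\Lambda^3S$ we obtain
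$$K^2=A^2+B^2+C^2+2K=4K+45. \tag{4}$$
For a 3-form $t$ we have $\mathfrak St=3t$ and $\mathfrak SAt=Kt$. Hence $\mathfrak S\Theta t=\frac18(15-K)t$. By (4), $(K+11)(15-K)=120$ on $\Lambda^3S$, so
$$t=\tfrac1{15}(K+11)\,\mathfrak S\Theta t .$$
Taking $t=T$ and using $\Theta T=-2\Gamma$ gives the first formula.

By (4), $\Lambda^3S$ is the sum of the eigenspaces of $K$ for $9$ and $-5$. These are $G$-submodules, since $\sum_\alpha I_\alpha\otimes I_\alpha$ is $G$-invariant. We find their dimensions from the trace of $K$.

Fix $\alpha$. The $\pm1$-eigenspaces of $I_\alpha$ both have dimension $8$. The $\alpha$-th summand of $K$ acts on a wedge product of eigenvectors with signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$ by the scalar $\varepsilon_2\varepsilon_3+\varepsilon_1\varepsilon_3+\varepsilon_1\varepsilon_2$. This equals $3$ on $2\binom83=112$ basis elements and $-1$ on the other $448$. Thus
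$$\operatorname{tr}K|_{\Lambda^3S}=9(336-448)=-1008.$$
If $p$ is the multiplicity of the eigenvalue $9$, then $9p-5(560-p)=-1008$, so $p=128$. The two eigenspaces have dimensions $128$ and $432$, and $\Theta$ maps them onto $\mathcal P_1$ and $\mathcal P_2$ respectively.

Since $\mathfrak S\Theta$ is a polynomial in $K$, it preserves both eigenspaces. So $K+11$ acts as $20$ on $\mathfrak S\Gamma_1$ and as $6$ on $\mathfrak S\Gamma_2$. This gives the second formula. ∎

## Appendix: the decomposition (1)

We use the following textbook facts about $\mathfrak{so}(9,\mathbb C)$ [FH, Lectures 19, 20, 24].

- The weights of $S_{\mathbb C}$ are the sixteen vectors $\mu\in\{\pm\frac12\}^4$.
- For $0\le k\le3$, the module $\Lambda^k\mathbb C^9$ is irreducible. Its highest weight $\lambda_k$ consists of $k$ ones followed by $4-k$ zeros.
- The irreducible module of highest weight $\lambda$ has character $a_{\lambda+\rho}/a_\rho$. Here $\rho=(\frac72,\frac52,\frac32,\frac12)$, and $a_\nu=\sum_w\operatorname{sgn}(w)e^{w\nu}$ is summed over the Weyl group.

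The character of $S_{\mathbb C}\otimes\Lambda^k\mathbb C^9$ is therefore $\sum_\mu a_{\lambda_k+\mu+\rho}/a_\rho$. The coordinates of $\lambda_k+\mu+\rho$ are weakly decreasing non-negative integers. If two are equal or the last is zero, the term vanishes. Otherwise $\lambda_k+\mu$ is dominant, which means that it equals $\lambda_j+(\frac12,\frac12,\frac12,\frac12)$ for some $j\le k$. Each such $j$ occurs once. Writing $W_j$ for the irreducible module with this highest weight, we get
$$S_{\mathbb C}\otimes\Lambda^k\mathbb C^9=W_0\oplus\dots\oplus W_k .$$
Subtracting consecutive cases gives
$$\dim W_k=16\Big[\tbinom9k-\tbinom9{k-1}\Big]=16,\ 128,\ 432,\ 768\qquad(k=0,1,2,3).$$
These dimensions are distinct, so complex conjugation preserves each summand of $(S\otimes\mathfrak m)_{\mathbb C}$. Each $W_k$ is thus the complexification of a real irreducible summand $\mathcal P_k$, which proves (1).

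## References

[AF] I. Agricola, Th. Friedrich, *On the holonomy of connections with skew-symmetric torsion*, Math. Ann. 328 (2004); arXiv:math/0305069.

[AFH] I. Agricola, Th. Friedrich, J. Höll, *Sp(3) structures on 14-dimensional manifolds*, arXiv:1210.3056.

[F1] Th. Friedrich, *Weak Spin(9)-structures on 16-dimensional Riemannian manifolds*, Asian J. Math. 5 (2001); arXiv:math/9912112.

[F2] Th. Friedrich, *Spin(9)-structures and connections with totally skew-symmetric torsion*, J. Geom. Phys. 47 (2003); arXiv:math/0201263.

[FI] Th. Friedrich, S. Ivanov, *Parallel spinors and connections with skew-symmetric torsion in string theory*, Asian J. Math. 6 (2002); arXiv:math/0102142.

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[MS] A. Moroianu, P. Schwahn, *Geometries with parallel, skew-symmetric and closed torsion*, arXiv:2605.13227.

[N] P.-A. Nagy, *Skew-symmetric prolongations of Lie algebras and applications*, arXiv:0712.1398.

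[OR] C. Olmos, S. Reggiani, *The skew-torsion holonomy theorem and naturally reductive spaces*, J. Reine Angew. Math. 664 (2012).

[W] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
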